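\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of the Doyle--Rice Theorem\\
on Multivariate Polynomial Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

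\begin{abstract}
Let $h\in\Z[x_1,\dots,x_\ell]$ have degree $k\ge2$ and a root modulo every
positive integer. We prove that a subset of $\{1,\dots,N\}$ with no nonzero
difference in $h(\Z^\ell)$ has size $O_h(Ne^{-c\sqrt{\log N}})$, where
$c=c(k,\ell)>0$. This contains the main theorem of Doyle and Rice and removes
its nonsingularity hypothesis. The proof adapts a signed weight that Fan and
Lott introduced for the squares. It has no density increment and no sieve, and
the only exponential sum bounds it quotes are the one-variable estimates of
Weyl, Hua and Weil.
\end{abstract}

\section{Introduction}

How large can a set of integers be if its differences must miss the values of a
given polynomial? The question is usually posed in terms of the following
quantity.

\begin{definition}
For $H\subseteq\Z$ and $N\in\N=\{1,2,\dots\}$, let $D(H,N)$ be the largest size
of a set $A\subseteq\{1,\dots,N\}$ in which no difference of two distinct
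elements belongs to $H$.
\end{definition}

Our purpose is to give a short proof of the following theorem. Its hypothesis is
recalled in Section~\ref{sec:results}.

\begin{theorem}[Doyle and Rice, Theorem 2.4 of \cite{DR}]\label{thm:DR}
Let $k,\ell\ge2$, and let $h\in\Z[x_1,\dots,x_\ell]$ be strongly Deligne of
degree $k$. Put $\nu=1/((k-1)^2+1)$ if $\ell=2$, and $\nu=1/2$ if $\ell\ge3$.
Then, for some $c=c(h)>0$,
\[
D(h(\Z^\ell),N)\ll_h Ne^{-c(\log N)^{\nu}}.
\]
\end{theorem}

\subsection{Background}

Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} proved that $D(H,N)=o(N)$ when
$H$ is the set of squares. S\'ark\"ozy's density increment argument was
strengthened in \cite{PSS} and \cite{BM}, and then by Green and Sawhney
\cite{GS}, who obtained the bound $Ne^{-c\sqrt{\log N}}$. General intersective
polynomials in one variable were treated by Lucier \cite{Luc}, Rice \cite{Rice},
and Adajar et al.\ \cite{Ada}. The last of these papers obtains
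$Ne^{-c(\log N)^\nu}$ for every $\nu<1/2$, and a preprint of OpenAI \cite{OAI}
claims a power saving by a considerably more elaborate method. These statements
do not cover Theorem~\ref{thm:DR}: as observed in \cite{DR}, the set
$h(\Z^\ell)$ need not contain the image of any intersective polynomial in one
variable.

A second approach, the van der Corput method, goes back to Kamae and Mend\`es
France \cite{KMF} and to Ruzsa. One looks for a weighted exponential sum over
$H$ that is close to $1$ at the origin and whose real part is never much below
$0$. Slijep\v{c}evi\'c \cite{Sli} built such a sum for the squares by averaging
over dilations, and Green \cite{Green} used the method for shifted primes.
Recently Fan and Lott \cite{FL} gave the dilations \emph{signed} weights and
reached $Ne^{-c\sqrt{\log N\log\log N}}$ for the squares. With Magyar, Matolcsi
and Ruzsa \cite{FLMMR}, they obtained a power saving for the cubes.

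\subsection{Motivation}

The density increment in \cite{DR} requires complete exponential averages modulo
$q$ to be of size about $q^{-1}$. This calls for Deligne's theorem at prime
moduli and for a sieve on the gradient at prime powers. The sieve must then be
carried through both the major and the minor arcs, uniformly over the family of
polynomials produced by the iteration.

The van der Corput method asks instead for control of the \emph{argument} of
these averages, and much less cancellation suffices for that. Suppose that with
probability $p^{-s}$ we force the input of $h$ to be a root modulo $p$, and
otherwise leave it uniform. By Weil's bound, the average at a frequency $a/p$
becomes
\[
p^{-s}+(1-p^{-s})\,O(p^{-1/2}).
\]
For small $s$, its argument is at most about $sp^{-1/2}\log p$. Summed over the
primes dividing any $q\le N$, these arguments total $O(s\sqrt{\log N})$, so we
can afford $s\asymp1/\sqrt{\log N}$. Imposing the bias at all primes at once
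requires a truncation, whose cost $N^{-cs}$ is the final bound.

This mechanism is due to Fan and Lott \cite{FL}. From them we take the signed
weights defined by M\"obius inversion, in the simple case $b_d=d^{-s}$ of their
notation, and the device of placing both the arithmetic factor and the
oscillatory integral in the sector $|\arg z|\le\pi/4$. We write the arithmetic
factor as a truncated Euler product, as in \cite{FLMMR}. The residue classes
$\br_d$ below come from \cite{Luc} and \cite{DR}, and, as in \cite{DR}, Weyl's
inequality is used in just one variable.

The papers \cite{FL} and \cite{FLMMR} rely on the explicit form of quadratic and
cubic sums. We add two observations that make the method work for an arbitrary
$h$. First, the local averages decay geometrically away from the scale at which
the phase becomes trivial, however singular the chosen root may be; this is
\eqref{eq:decay}. Second, if one variable is much longer than the others, then
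the oscillatory integral is that of a monomial and can be evaluated exactly.

\section{Main definitions and results}\label{sec:results}

\begin{definition}
A nonzero polynomial $h\in\Z[x_1,\dots,x_\ell]$ is \emph{intersective} if it has
a root $\bz_p\in\Z_p^\ell$ for each prime $p$, or equivalently a root modulo
each positive integer. Once the roots $\bz_p$ are chosen, we fix for each
$d\in\N$ a vector $\br_d\in\Z^\ell$ such that $\br_d\equiv\bz_p\pmod{p^j}$
whenever $p^j\mid d$.
\end{definition}

\begin{definition}[\cite{DR}]\label{def:SD}
A polynomial over $\F_p$ is \emph{Deligne} if its degree is prime to $p$ and its
top-degree form defines a smooth projective hypersurface. For intersective $h$,
let $m_p$ be the multiplicity of $\bz_p$, and put
$h_d(\bx)=h(\br_d+d\bx)/\prod_p p^{m_p\ord_p d}$. We call $h$ \emph{strongly
Deligne} if the roots can be chosen so that, for all $p$ outside a fixed finite
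set, every $h_d$ is Deligne modulo $p$.
\end{definition}

In particular, strongly Deligne polynomials are intersective. Since $\nu\le1/2$,
Theorem~\ref{thm:DR} is a special case of the following result.

\begin{theorem}\label{thm:main}
Let $\ell\ge1$, and let $h\in\Z[x_1,\dots,x_\ell]$ be intersective of degree
$k\ge2$. Then, for some $c=c(k,\ell)>0$,
\[
D(h(\Z^\ell),N)\ll_h Ne^{-c\sqrt{\log N}}.
\]
\end{theorem}

This also covers the polynomials left open in Section 2.4 of \cite{DR}, and it
improves the exponent when $\ell=2$ and $k\ge3$. The proof occupies
Sections~\ref{sec:prelim}--\ref{sec:sums} and makes no use of
Definition~\ref{def:SD}. If one does bring in Deligne's theorem, the same
argument gives more. We prove the following supplement in
Section~\ref{sec:deligne}; nothing else depends on it.

\begin{theorem}\label{thm:extra}
Under the hypotheses of Theorem~\ref{thm:DR}, there is $c=c(h)>0$ such that, for
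$N\ge3$,
\[
D(h(\Z^\ell),N)\ll_h
\begin{cases}
N^{1-c/\log\log N}&\text{if }\ell=2,\\
N^{1-c}&\text{if }\ell\ge3.
\end{cases}
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Fix $h$ as in Theorem~\ref{thm:main}. Choose $(1,v_2,\dots,v_\ell)\in\Z^\ell$ at
which the top-degree form of $h$ does not vanish. The substitution
$x_j\mapsto x_j+v_jx_1$ for $j\ge2$ preserves $h(\Z^\ell)$, so we may assume
that the coefficient $b$ of $x_1^k$ in $h$ is nonzero.

Throughout, $N$ is sufficiently large in terms of $h$, and implied constants may
depend on $h$ unless we say otherwise. We write $e(t)=e^{2\pi\mathrm{i}t}$, and
we use $\mu$ for the M\"obius function and $\E$ for an average over a finite
set. For $x\in\Z_p$, we define $e(x/p^u)$ by reducing $x$ modulo $p^u$. A
polynomial is \emph{nonconstant modulo $p$} if some coefficient other than its
constant term is not divisible by $p$.

\subsection{Classical estimates in one variable}

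Apart from Chebyshev's estimate $\sum_{p\le L}p^{-1/2}\log p\ll\sqrt L$, we
quote only the following two lemmas.

\begin{lemma}[Weyl's inequality; see Lemma 4.4 of \cite{GT}]\label{lem:weyl}
There is $C=C(k)\ge1$ with the following property. Let
$f(t)=\theta t^k+\cdots\in\R[t]$, $M\in\N$ and $0<\delta<1/2$. If
$|\sum_{t=1}^Me(f(t))|\ge\delta M$, then there are integers $a$ and
$1\le q\le\delta^{-C}$ with $|q\theta-a|\le\delta^{-C}M^{-k}$.
\end{lemma}

\begin{lemma}\label{lem:HW}
Let $f\in\Z[t]$ have degree less than $K$ and be nonconstant modulo a prime $p$.
\begin{enumerate}[(a)]
\item \textnormal{(Hua; see Theorem 7.1 of \cite{Vau}.)} For all $u\in\N$, we
have $|\E_{t\bmod p^u}e(f(t)/p^u)|\ll_Kp^{-u/K}$.
\item \textnormal{(Weil \cite{Weil}.)} If $p>K$, then
$|\E_{t\bmod p}e(f(t)/p)|\le Kp^{-1/2}$.
\end{enumerate}
\end{lemma}

\subsection{The weighted sum}

With $C$ as in Lemma~\ref{lem:weyl}, put
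\[
B=4C+5k,\qquad X=N^{1/(2k)},\qquad Y=X^{1/2},\qquad Q=Y^{1/(B+4)}.
\]
Thus $Q$ is a fixed power of $N$, with exponent depending only on $k$. Let
$\psi(y)=e^{-y^k}/\Gamma(1+1/k)$. For $d\le Q$ and a parameter $0<s\le1$, define
\begin{align*}
S_d(\alpha)&=\frac{d^\ell}{XY^{\ell-1}}
\sum_{\substack{\bn\in\N^\ell,\ n_2,\dots,n_\ell\le Y\\
\bn\equiv\br_d\ (\mathrm{mod}\ d)}}\psi(n_1/X)\,e(\alpha h(\bn)),\\
T(\alpha)&=\sum_{m\le Q}m^{-s}\sum_{d\mid m}\mu(m/d)S_d(\alpha).
\end{align*}
The series for $S_d$ converges absolutely and involves at most
$(2Y/d)^{\ell-1}$ choices of $(n_2,\dots,n_\ell)$. The double sum for $T$ has at
most $Q^2$ terms, with coefficients bounded by $1$.

The corresponding complete sums are
\[
G_d(a/q)=\E_{\bx\bmod q}e\bigl(ah(\br_d+d\bx)/q\bigr),\qquad
\fS(a/q)=\sum_{m\le Q}m^{-s}\sum_{d\mid m}\mu(m/d)G_d(a/q),
\]
and the oscillatory integral is
\[
I(\beta)=\int_0^\infty\psi(y)e(b\beta X^ky^k)\,dy
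=(1-2\pi\mathrm{i}b\beta X^k)^{-1/k}.
\]
Here we used $\int_0^\infty e^{-wy^k}dy=\Gamma(1+1/k)w^{-1/k}$, which holds for
$w>0$ by substitution and for $\Re w>0$ by analytic continuation. Since $k\ge2$,
we have
\begin{equation}\label{eq:I}
|I(\beta)|\le1\quad\text{and}\quad|\arg I(\beta)|\le\pi/4.
\end{equation}

\subsection{Summary of exponential sum estimates}

The \emph{major arcs} consist of the real numbers
\begin{equation}\label{eq:major}
\alpha=a/q+\beta\quad\text{with}\quad(a,q)=1,\quad 1\le q\le Q^B,\quad
|\beta|\le Q^BX^{-k}.
\end{equation}

\begin{proposition}\label{prop:est}
The following estimates hold.
\begin{enumerate}[(i)]
\item \textnormal{\textbf{Major arcs.}} If $\alpha$ is as in \eqref{eq:major},
then $T(\alpha)=\fS(a/q)I(\beta)+O(Q^{-1})$.
\item \textnormal{\textbf{Local positivity.}} Let $s=c_0/\sqrt{\log N}$, where
$c_0=c_0(k,\ell)\in(0,1]$ is sufficiently small. If $(a,q)=1$ and $q\le N$, then
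$\fS(a/q)=\Pi+O(Q^{-s/2})$ for a complex number $\Pi=\Pi(a/q)$ with
$|\arg\Pi|\le\pi/4$.
\item \textnormal{\textbf{Minor arcs.}} If $\alpha$ is not of the form
\eqref{eq:major}, then $|T(\alpha)|\le Q^{-1}$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We assume Proposition~\ref{prop:est} and take $s$ as in (ii). By \eqref{eq:I},
the product $\Pi I(\beta)$ has nonnegative real part. The three estimates
therefore give some $0<\epsilon\ll Q^{-s/2}$ such that
\begin{equation}\label{eq:pos}
\Re T(\alpha)+\epsilon\ge0\quad\text{for all }\alpha\in\R.
\end{equation}

Let $A\subseteq\{1,\dots,N\}$ have no nonzero difference in $h(\Z^\ell)$, and
write $\widehat{1_A}(\alpha)=\sum_{x\in A}e(-x\alpha)$. By orthogonality,
$\int_0^1|\widehat{1_A}(\alpha)|^2e(\alpha h(\bn))\,d\alpha$ equals $|A|$ if
$h(\bn)=0$, and vanishes otherwise. As $b\ne0$, each choice of
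$(n_2,\dots,n_\ell)$ allows at most $k$ values of $n_1$ with $h(\bn)=0$. Hence
$\int_0^1|\widehat{1_A}|^2S_d\ll|A|d/X$, and so
\begin{equation}\label{eq:orth}
\int_0^1|\widehat{1_A}(\alpha)|^2\,T(\alpha)\,d\alpha\ll|A|Q^3/X\le|A|/Q.
\end{equation}

Now let $|\alpha|\le1/(6N)$. Then
$|\widehat{1_A}(\alpha)|\ge\sum_{x\in A}\cos(2\pi x\alpha)\ge|A|/2$. Since
$G_d(0/1)=1$ for all $d$, we have $\fS(0/1)=1$, and since $X^k=\sqrt N$, we have
$I(\alpha)=1+O(N^{-1/2})$. Thus $\Re T(\alpha)\ge1/2$ by (i). By \eqref{eq:pos}
we may discard all other frequencies, and \eqref{eq:orth} gives
\[
\frac{|A|^2}{24N}\le\int_{-1/2}^{1/2}|\widehat{1_A}(\alpha)|^2
\bigl(\Re T(\alpha)+\epsilon\bigr)\,d\alpha\ll(Q^{-1}+\epsilon)|A|.
\]
Consequently
\begin{equation}\label{eq:final}
|A|\ll NQ^{-s/2}.
\end{equation}
The right side is $Ne^{-c\sqrt{\log N}}$ with $c=c_0/(8k(B+4))$. \qed

\section{Exponential sum estimates}\label{sec:sums}

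We now prove the three parts of Proposition~\ref{prop:est} in turn.

\subsection{Major arc estimate}

For (i), it suffices to show that $S_d(\alpha)=G_d(a/q)I(\beta)+O(Q^{-3})$ for
each $d\le Q$. Every monomial of $h$ other than $bx_1^k$ has degree less than
$k$ in $x_1$. In the range of summation we therefore have
\[
|\beta|\,|h(\bn)-bn_1^k|\ll|\beta|\,Y(X+n_1)^{k-1}\le Q^{-4}(1+n_1/X)^{k-1}.
\]
By the rapid decay of $\psi$, replacing $e(\beta h(\bn))$ with $e(\beta bn_1^k)$
changes $S_d(\alpha)$ by $O(Q^{-4})$. The summand is then
$e(ah(\bn)/q)F(n_1/X)$, where $F(y)=\psi(y)e(b\beta X^ky^k)$ satisfies
$\int_0^\infty F=I(\beta)$ and $\int_0^\infty|F'|\ll Q^B$.

Split the sum into the $q^\ell$ classes $\bn\equiv\br_d+d\bx\pmod{dq}$. On each
class, $e(ah(\bn)/q)$ is constant. Each of $n_2,\dots,n_\ell$ takes
$Y/(dq)+O(1)$ values, and the sum over $n_1$ is a Riemann sum for $F$ with mesh
$dq/X$. Hence the sum of $F(n_1/X)$ over one class is
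\[
\Bigl(\frac{Y}{dq}+O(1)\Bigr)^{\ell-1}
\Bigl(\frac{X}{dq}I(\beta)+O(Q^B)\Bigr)
=\frac{XY^{\ell-1}}{(dq)^\ell}\bigl(I(\beta)+O(Q^{-3})\bigr),
\]
because $dq\le Q^{B+1}=Q^{-3}Y$. Summing over the classes proves (i). \qed

\subsection{Local positivity}\label{sec:local}

In this subsection, implied constants depend only on $k$ and $\ell$. Put
$K=(k+1)^\ell$. We first extend Lemma~\ref{lem:HW} to several variables, using
the substitution familiar from Nagata's proof of Noether normalization.

\begin{lemma}\label{lem:complete}
If $P\in\Z_p[x_1,\dots,x_\ell]$ has degree at most $k$ and is nonconstant modulo
$p$, then for all $u\in\N$,
\[
\Bigl|\E_{\bx\bmod p^u}e(P(\bx)/p^u)\Bigr|\ll\min\{p^{-1/2},\,p^{-u/K}\}.
\]
\end{lemma}

\begin{proof}
We may assume that $P$ has integer coefficients. For $\bx\in\Z^\ell$, let
\[
f(t)=P\bigl(x_1+t,\ x_2+t^{k+1},\ \dots,\ x_\ell+t^{(k+1)^{\ell-1}}\bigr).
\]
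By uniqueness of expansions in base $k+1$, the monomials of $P$ become monic
polynomials in $t$ of distinct degrees, all less than $K$. So $f$ is nonconstant
modulo $p$, whatever $\bx$ is. By translation invariance, the average in the
lemma is the mean over $\bx$ of $\E_{t\bmod p^u}e(f(t)/p^u)$, and it suffices to
bound the latter.

Hua's estimate gives $O(p^{-u/K})$. For the bound $O(p^{-1/2})$ we may assume
that $p>K$, and Weil's estimate handles $u=1$. If $u\ge2$, replace $t$ with
$t+p^{u-1}y$ and average over $y$ modulo $p$. Only those $t$ with
$f'(t)\equiv0\pmod p$ survive. Since $f'$ is nonzero modulo $p$, their
proportion is at most $K/p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}(ii)]
\emph{Step 1: factorization.} Write $a/q\equiv\sum_{p^v\|q}a_p/p^v\pmod1$, where
$p\nmid a_p$. For $p^v\|q$, put $g_p(-1)=0$ and
\[
g_p(j)=\E_{\bx\bmod p^v}e\bigl(a_ph(\bz_p+p^j\bx)/p^v\bigr)\qquad(j\ge0).
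\]
If $\ord_pd=j$, then $\br_d+d\bx$ and $\bz_p+p^j\bx$ have the same distribution
modulo $p^v$. The Chinese remainder theorem gives
$G_d(a/q)=\prod_{p\mid q}g_p(\ord_pd)$. It follows that
$\Delta(m):=\sum_{d\mid m}\mu(m/d)G_d(a/q)$ vanishes unless every prime factor
of $m$ divides $q$, and that in this case
\begin{equation}\label{eq:Delta}
\Delta(m)=\prod_{p\mid q}\bigl(g_p(\ord_pm)-g_p(\ord_pm-1)\bigr).
\end{equation}

\emph{Step 2: decay.} Fix $p^v\|q$. Let $J=J_p$ be the least $j\ge0$ for which
$p^v$ divides all coefficients of $h(\bz_p+p^j\bx)$. This polynomial has no
constant term, so $J$ exists and is at most $v$. Clearly $g_p(j)=1$ for
$j\ge J$. We claim that
\begin{equation}\label{eq:decay}
|g_p(J-i)|\ll\min\{p^{-1/2},\,p^{-i/K}\}\qquad(1\le i\le J).
\end{equation}
Indeed, write $h(\bz_p+p^{J-i}\bx)=p^{v-u}P(\bx)$, where $P\in\Z_p[\bx]$ is
nonzero modulo $p$. The minimality of $J$ gives $u\ge1$. Since $P$ has no
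constant term, it is nonconstant modulo $p$, and $p^u$ divides all coefficients
of $P(p^u\bx)$. The latter fact shows that $J-i+u\ge J$, that is, $u\ge i$. Now
Lemma~\ref{lem:complete}, applied to $a_pP$, gives \eqref{eq:decay}.

For $0\le\sigma\le1/(2K)$, we use the first bound in \eqref{eq:decay} when
$i\le K$ and the second when $i>K$, and obtain
\begin{equation}\label{eq:geo}
\sum_{i=1}^J|g_p(J-i)|\,p^{i\sigma}
\ll p^{K\sigma-1/2}+\sum_{i>K}p^{-i/(2K)}\ll p^{K\sigma-1/2}.
\end{equation}

\emph{Step 3: the argument of the full sum.} Let
$\Pi=\sum_{m\ge1}\Delta(m)m^{-s}$, a sum with finitely many nonzero terms. By
\eqref{eq:Delta} and summation by parts,
\[
\Pi=\prod_{p\mid q}\ \sum_{j=0}^{J_p}\bigl(g_p(j)-g_p(j-1)\bigr)p^{-js}
=\prod_{p\mid q}p^{-J_ps}(1+\rho_p),
\]
where
\[
\rho_p=(1-p^{-s})\sum_{i=1}^{J_p}g_p(J_p-i)\,p^{is}.
\]
Put $L=\log N$. For large $N$ we have $s\le1/(2K)$ and $L^{Ks}\le2$. Since
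$1-p^{-s}\le s\log p$, the bound \eqref{eq:geo} gives
$|\rho_p|\ll sp^{Ks-1/2}\log p$. Separating the primes $p\le L$ from the rest,
we find that
\begin{equation}\label{eq:rho}
\sum_{p\mid q}|\rho_p|
\ll sL^{Ks}\Bigl(\sum_{p\le L}\frac{\log p}{\sqrt p}+\frac{\log q}{\sqrt L}\Bigr)
\ll s\sqrt L=c_0.
\end{equation}
Choose $c_0$ so that the left side is at most $1/2$. As
$|\arg(1+\rho)|\le\arcsin|\rho|\le\frac\pi2|\rho|$ for $|\rho|<1$, we conclude
that $|\arg\Pi|\le\pi/4$.

\emph{Step 4: truncation.} By \eqref{eq:Delta}, and by \eqref{eq:geo} with
$\sigma=0$,
\begin{align*}
|\Pi-\fS(a/q)|\le Q^{-s}\sum_{m\ge1}|\Delta(m)|
&\le Q^{-s}\prod_{p\mid q}\Bigl(1+2\sum_{0\le j<J_p}|g_p(j)|\Bigr)\\
&\le Q^{-s}\exp\Bigl(O\Bigl(\sum_{p\mid q}p^{-1/2}\Bigr)\Bigr).
\end{align*}
If $q$ has $\omega$ distinct prime factors, then $\omega!\le q\le N$, so
$\omega=o(L)$ and $\sum_{p\mid q}p^{-1/2}\le2\sqrt\omega=o(\sqrt L)$, uniformly
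in $q$. On the other hand, $\log Q^{s/2}$ is a fixed positive multiple of
$\sqrt L$. Hence $|\Pi-\fS(a/q)|\le Q^{-s/2}$ for large $N$.
\end{proof}

\subsection{Minor arc estimate}

For (iii), suppose that $|T(\alpha)|>Q^{-1}$. Then $|S_d(\alpha)|>Q^{-3}$ for
some $d\le Q$. By the pigeonhole principle, we can fix $n_2,\dots,n_\ell$ so
that
\[
\Bigl|\sum_{n_1}\psi(n_1/X)e(\alpha h(\bn))\Bigr|\gg Q^{-3}X/d,
\]
where $n_1$ runs over the positive integers in one class modulo $d$. Let $U(y)$
be the sum of $e(\alpha h(\bn))$ over those $n_1$ that are at most $yX$. The
displayed sum equals $-\int_0^\infty U(y)\psi'(y)\,dy$, and
$\int_0^\infty(1+y)|\psi'(y)|\,dy\ll1$. Since $Q$ is large, some $y>0$ satisfies
\[
|U(y)|\ge Q^{-4}(1+y)X/d.
\]
The number $M$ of terms in $U(y)$ lies between $|U(y)|$ and $(1+y)X/d$. Thus
$|U(y)|\ge Q^{-4}M$ and $M\ge X/Q^5$.

Along the progression, the phase is a polynomial with $t^k$ coefficient
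$bd^k\alpha$. Lemma~\ref{lem:weyl} supplies integers $a'$ and
$1\le q'\le Q^{4C}$ with
\[
|q'bd^k\alpha-a'|\le Q^{4C}M^{-k}\le Q^BX^{-k}.
\]
Since $1\le|q'bd^k|\le Q^B$, writing $a'/(q'bd^k)$ in lowest terms puts $\alpha$
in the form \eqref{eq:major}. This proves (iii), and completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:DR}. \qed

\section{The strongly Deligne case: proof of Theorem \ref{thm:extra}}
\label{sec:deligne}

The value of $s$ mattered only in Proposition~\ref{prop:est}(ii), so
\eqref{eq:final} holds for any $s\in(0,1]$ for which the conclusion of (ii)
holds. We show that a larger $s$ is allowed when $h$ is strongly Deligne. Use
the roots from Definition~\ref{def:SD}. The linear substitution in
Section~\ref{sec:prelim}, with the roots transformed accordingly, changes
neither $g_p$ nor $J_p$. Implied constants may again depend on $h$.

For $p$ outside the finite exceptional set, the polynomial $P$ in Step 2 is a
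translate of $h_{p^{J-i}}$, so it is Deligne modulo $p$. Deligne's theorem
\cite[Th\'eor\`eme 8.4]{Del} states that
$|\E_{\bx\bmod p}e(R(\bx)/p)|\le(\deg R-1)^\ell p^{-\ell/2}$ for every Deligne
polynomial $R\in\F_p[x_1,\dots,x_\ell]$. This bounds $g_p(J-i)$ when $u=1$.

When $u\ge2$, the shift $\bx\mapsto\bx+p^{u-1}\by$ bounds $|g_p(J-i)|$ by
$p^{-\ell}$ times the number of zeros of $\nabla P$ in $\F_p^\ell$. There are
none if $P$ is linear modulo $p$. Otherwise, smoothness and Euler's identity
show that the partial derivatives of $P$ modulo $p$ have no common zero at
infinity. They therefore have finitely many common zeros over
$\overline{\F}_p$, and at most $(k-1)^\ell$ by B\'ezout's theorem.

Absorbing the exceptional primes into the implied constant, we may thus replace
$p^{-1/2}$ with $p^{-\ell/2}$ in \eqref{eq:decay}. Splitting at $i=\ell K$ turns
the right side of \eqref{eq:geo} into $p^{\ell K\sigma-\ell/2}$. For
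$s\le1/(4\ell K)$, Steps 3 and 4 now give
\[
\sum_{p\mid q}|\rho_p|\ll s\sum_{p\mid q}p^{\ell Ks-\ell/2}\log p,\qquad
|\Pi-\fS(a/q)|\le Q^{-s}\exp\Bigl(O\Bigl(\sum_{p\mid q}p^{-\ell/2}\Bigr)\Bigr).
\]
If $\ell\ge3$, both sums on the right are $O(1)$, and we take $s=c_1$. If
$\ell=2$, we take $s=c_1/\log L$, and splitting at $p=L$ as in \eqref{eq:rho}
shows that both sums are $O(\log L)$. In either case the conclusion of (ii)
holds for a sufficiently small $c_1=c_1(h)>0$, and \eqref{eq:final} gives the
theorem. \qed

\end{document}
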